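\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Nonzero Slope of the Low-Current Spectrum in a Critical Random Resistor Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weakest currents in a two-dimensional resistor network at the percolation threshold, fed at two points. Simulations have suggested that $P(i)\sim 1/i$ for small currents $i$, so that the multifractal spectrum is flat and no negative moment scales. We prove the opposite for site percolation on the triangular lattice, with bond resistances drawn from any bounded density on a compact interval of positive values, however narrow. On a backbone of size $L$, the mean number of bonds carrying less than $i$ is at most $L^Ci^b$, with $b>0$ independent of $L$. Hence (i) the asymptotic slope of the spectrum is nonzero, (ii) the threshold $q_c$ of the moments is strictly negative, and (iii) with high probability the smallest current is at least a power of $1/L$. For exactly equal resistors we prove the same bound for the sum of the two Kirchhoff terms whose difference is the current.
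\end{abstract}

\maketitle

At the percolation threshold, current flows on a fractal backbone and is shared very unevenly among its bonds \cite{SA}. The positive moments of the current distribution $P(i)$ scale with infinitely many independent exponents \cite{ARC}. The negative moments are set by the weakest currents, which control the transit times of a tracer, and they are much less well understood.

Long ladders carry exponentially small currents, so sufficiently negative moments are not power laws in the size $L$ \cite{BMAH}. Simulations give $P(i)\sim i^{b(L)-1}$ at small $i$, with a slope $b(L)$ that decreases slowly with $L$. The question is whether its limit $b_\infty$ vanishes. Batrouni, Hansen and Roux \cite{BHR} conjectured that it does, and Straley \cite{Straley} argued that negative moments do not exist (see also \cite{Kahng}). Aharony, Blumenfeld and Harris \cite{ABH} proposed a positive limit. Barth\'el\'emy, Buldyrev, Havlin and Stanley \cite{BBHS} simulated sizes up to $L=1000$ and found data consistent with $b(L)\sim1/\log L$. They inferred that $b_\infty=0$ and that every level of low current occupies a set with the dimension $d_B$ of the whole backbone.

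Since then $d_B$ has been computed exactly \cite{NQSZ}, and the effective resistance has been shown to have a scaling limit \cite{DMMY}. Neither result bounds individual currents from below, and we know of no rigorous determination of whether $b_\infty$ vanishes. In this Letter we prove that $b_\infty>0$ when the resistances have a bounded density.

We begin with the definitions. Each site of the triangular lattice is open with probability $p_c=1/2$, and neighboring open sites are joined by a bond. The bond resistances are independent and identically distributed in a compact subinterval of $(0,\infty)$. A unit current enters at a site $P$ and leaves at a site $Q$. The backbone is the union of the self-avoiding open paths from $P$ to $Q$.

We count bonds only when the backbone has diameter at most $L$. Let $N(i,L)$ be the mean number of backbone bonds $e$ with $|i_e|\le i$, and let $M_q=\langle\sum_e|i_e|^q\rangle$. The threshold $q_c=-b_\infty$ is the infimum of the $q$ for which $M_q$ is bounded by a power of $L$. The mean number of bonds with current within a factor 2 of $L^{-\alpha}$ is written $L^{f(\alpha,L)}$. By Kirchhoff's theorem \cite{LP}, $i_e=p_e^+-p_e^-$, where $p_e^\pm$ are the probabilities that the path from $P$ to $Q$ in a random spanning tree, weighted by the conductances, crosses $e$ in each direction.

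\medskip\noindent{\bf Theorem.} {\it (i) If the resistances have a bounded density, there are $b>0$ and $C<\infty$, depending only on that density, such that for all $P,Q$, all $L\ge2$ and all $i>0$,
\begin{equation}\label{main}
N(i,L)\le L^C\,i^{\,b}.
\end{equation}
(ii) If all resistances equal 1, the same bound holds with $|i_e|$ replaced by $p_e^++p_e^-$.}
\medskip

Part (i) gives, after a change of $C$,
\begin{equation}
f(\alpha,L)\le C-b\alpha\quad\hbox{for all }L,\qquad q_c\le-b<0 .
\end{equation}
It also shows that a current below $L^{-(C+1)/b}$ occurs with probability at most $1/L$. Reference \cite{BBHS} fixes the voltage and keeps only backbones of size comparable to $L\gg|P-Q|$. This changes only $C$, because the total resistance is $O(L^2)$ and such backbones have probability at least a power of $1/L$.

The idea of the proof is to cut a few links so that $e$ becomes a red bond, carrying the whole current. Lemmas 2--4 show that $O(\log L)$ links suffice, up to an exponential tail. The true current is then a ratio of two determinants in the resistances of these links. Lemma 5 bounds the denominator, and Lemmas 6 and 7 show that the numerator is rarely small.

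\medskip
We first fix notation and list the known results we use. Distances are taken in the maximum norm of the oblique lattice coordinates. The box of center $z$ and radius $r$ is $\Lambda(z,r)$, and $A(z;r,R)=\Lambda(z,R)\setminus\Lambda(z,r)$ is an annulus with hole $\Lambda(z,r)$. A {\it cell} $B$ is a square of a dyadic grid, with side $\ell_B=1,2,4,\dots$ and lower left corner $z_B$. The concentric block of $k\times k$ such cells is $kB$. Positive constants $c,C$ may change from line to line, and $M$ always denotes a power of 2.

(a) We use planar duality, Menger's theorem, and the Harris, van den Berg--Kesten (BK) and Russo--Seymour--Welsh (RSW) inequalities \cite{Grimmett,Arms}. In particular, an open path joins $B$ to the outside of $3B$ with probability at most $1-c$. With probability at least $c(\delta)$, a large box of side $\ell$ has no path of a given color with diameter $\delta\ell$ or more.

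(b) An annulus has {\it $j$ arms} if it has $j$ disjoint crossings, each open or closed, with both colors present. For radii $1\le r<R$ this has probability at most $C(r/R)^{x}$, for any fixed $x<(j^2-1)/12$ \cite{Arms}. We take $x=6/5$, $19/10$, $5/2$ for $j=4,5,6$. If two open crossings are not connected within the annulus, two closed crossings separate them.

(c) Theorem 1.1 of \cite{DMMY} provides numbers $\rho(n)$ with the following property. Take unit resistors and the cluster with the $m$th largest diameter in a box of side $n$. Its resistance metric divided by $\rho(n)$ converges in law, jointly with its rescaled embedding in the plane, to a compact, continuously embedded limit. The limiting metric is scale covariant with an exponent $\zeta\in[3/4,4/3]$.

We need two consequences of (c), and by Rayleigh monotonicity both hold for our resistances. First, fix $\theta>0$. The number of clusters of diameter at least $\theta n$ is tight. So with probability tending to 1 as $k\to0$, uniformly in $n$, all resistances within such clusters are at most $\rho(n)/k$, and all resistances between sites at distance at least $\theta n$ are at least $k\rho(n)$. Second, viewing the same interior clusters in boxes of sides $n$ and $\lambda n$ gives $\rho(\lambda n)/\rho(n)\to\lambda^\zeta$. Hence
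\begin{equation}\label{rho}
c\,(n/\ell)^{2/3}\le\rho(n)/\rho(\ell)\le C(n/\ell)^2\qquad(n\ge\ell).
\end{equation}

We also use an elementary fact. Suppose that $Y_1,\dots,Y_n\ge0$ satisfy $\langle e^{cY_j}\rangle\le C$ and depend on regions each of which meets boundedly many of the others. Splitting them into boundedly many independent families and applying H\"older's inequality gives
\begin{equation}\label{holder}
\langle e^{c'\sum_jY_j}\rangle\le C^n .
\end{equation}

An {\it $\ell$-piece} is a self-avoiding open path with diameter between $\ell$ and $2\ell$. Any self-avoiding open path of diameter at least $\ell$ can be divided into $\ell$-pieces. Consider families of bond-disjoint $\ell_B$-pieces that start in $B$, and let $a(B)$ be the largest size of such a family. Give each piece the largest resistance between two of its sites, computed in $7B$ with every bond resistance at its maximum value. Let $w(B)$ be the largest total of these resistances over a family. The next lemma strengthens tightness to a tail bound (related bounds appear in \cite{DMMY}).

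\begin{lemma}
There is $\gamma\in(0,1)$ such that $\langle e^{c\,a(B)^2}\rangle\le C$ and $\langle e^{c[w(B)/\rho(\ell_B)]^\gamma}\rangle\le C$ for all $B$.
\end{lemma}

{\it Proof.} Put $\ell=\ell_B$ and divide $5B$ into $25M^2$ cells $B'$, with $4\le M\le\ell$. Subdividing the pieces gives $Ma(B)\le\sum a(B')$ and $w(B)\le\sum w(B')$. By RSW, BK and Menger's theorem, $a$ has a uniform exponential tail. Equation (\ref{holder}) then gives $\Pr[a(B)>CM]\le e^{-M^2}$. Since $a(B)\le C\ell$ always, the first bound follows.

Now fix $M$ so that $\rho(\ell)\ge200\rho(\ell/M)$ for all $\ell\ge M$, and let $p_\ell(x)=\Pr[w(B)>x\rho(\ell)]$. Suppose $w(B)>x\rho(\ell)$, and consider the cells with $w(B')>x\rho(\ell)/(50M^2)$. Either two of them have disjoint $7B'$, or there are at most 49 of them and one has $w(B')>x\rho(\ell)/98$. Thus
\[
p_\ell(x)\le25M^2p_{\ell/M}(2x)+[25M^2p_{\ell/M}(x/M^2)]^2 .
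\]
Define $\gamma$ by $M^{2\gamma}=2$ and take $\lambda$ large. By (c) and the bound on $a$, there is $x_0$ with $p_\ell(x_0)\le e^{-3\lambda}$ for all $\ell$, and $p_\ell(x_0)=0$ for $\ell<M$. The bound $p_\ell(x)\le\exp[-\lambda-\lambda(x/x_0)^\gamma]$ then holds for $x_0\le x\le M^2x_0$. For larger $x$ it follows from the recursion by induction on $\ell$. $\square$

\medskip
Next we reduce the problem to one bond. A backbone bond $e$ that is not red lies in a maximal 2-connected subgraph $G$ of the open bonds. All of $G$ belongs to the backbone, and the unit current enters and leaves it at two sites $s\ne t$. A self-avoiding open path between two sites of $G$ stays in $G$. There are $O(L^6)$ triples $(s,t,e)$, so we fix one and work on the event that it lies in such a $G$ of diameter at most $L$. We call $s$, $t$ and the ends $e^\pm$ of $e$ the {\it marked} sites. We place the grid so that one cell of side at most $8L$, the {\it root}, contains $\Lambda(s,L)$.

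A {\it pattern} $\mathcal B$ is a set of cells in the root that includes the marked sites as unit cells and satisfies $|z_B-z_{B'}|\ge\max(\ell_B,\ell_{B'})$ for $B\ne B'$. List the marked cells first. Then repeatedly list the cell $B$ whose corner is farthest from the corners already listed, and call this distance $D_B$. Put $h_B=\lfloor\log_2(D_B/\ell_B)\rfloor$. Let $m$ be the number of unmarked cells, $H$ the sum of their $h_B$, and $\|\mathcal B\|=m+H$.

For unmarked $B$, call $A(z_B;r,R)$ {\it empty} if $r\ge1000\ell_B$, $R\le D_B/2$, and no corner of the pattern is at a distance in $[r/2,2R]$ from $z_B$. Let $E(\mathcal B)$ be the event that all empty annuli have six arms. Similar annulus decompositions are used in \cite{Annuli}.

\begin{lemma}
(i) For fixed $\lambda\ge1$, at most $C(\|\mathcal B\|+\log L)$ cells $B'$ of the root lie within distance $\lambda\ell_{B'}$ of a pattern cell of side at most $\lambda\ell_{B'}$.
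(ii) At most $L^CC^m2^{9H/4}$ patterns have given $m$ and $H$.
(iii) $\Pr[E(\mathcal B)]\le C^m2^{-5H/2}$.
\end{lemma}

{\it Proof.} The marked cells and those with $D_B\ge r$ form the {\it $r$-net}. Every corner is at distance less than $r$ from a corner of the net.

(i) Such a $B'$, of side $\ell$, is within $C\ell$ of a cell $B$ of the $\ell$-net with $\ell_B\le\lambda\ell$. Each $B$ accounts for $O(1)$ cells at each of $h_B+O(1)$ scales, or at $O(\log L)$ scales if it is marked.

(ii) Give each unmarked $B$ a parent $B'$, listed earlier and at distance $D_B$. The scale $\lfloor\log_2D_B\rfloor$ has at most $h_{B'}+1$ possible values, or $O(\log L)$ if $B'$ is marked. So there are $n\le H+m+C\log L$ pairs (parent, scale). Read the cells in breadth-first order. The pattern is determined by the sequence of the $h_B$, the number of children at each pair, and the position of each child. These have at most $\binom{H+m}{m}$, $\binom{n+m}{m}$ and $\prod_B(25\cdot4^{h_B})$ values. Now use $\binom{n+m}{m}\le C^m2^{n/8}$ for both binomials.

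(iii) Consider the rings $A(z_B;2^j,2^{j+1})$ with $1000\ell_B\le2^j\le D_B/8$. There are at least $H-Cm$ of them. The empty ones are disjoint. Indeed, if two have centers at distance $d>0$, the smaller lies within $d/4$ of its own center, while $d\notin[2^{j-1},2^{j+2}]$ for the larger.

If a ring is not empty, the $2^{j-2}$-net contains a cell $B'$ with $2^{j-2}<|z_B-z_{B'}|<2^{j+3}$. This cell is listed after $B$, so $2^{j-2}\le D_{B'}<2^{j+3}$. Given $B'$, there are $O(1)$ choices of $j$, and then of $B$, since the candidates are $2^{j+3}$ apart. So at most $Cm$ rings are not empty. The others merge into at most $Cm$ disjoint empty annuli, and we apply (b) to each. $\square$

\medskip
An {\it arch} is a path or cycle of $G$, with at least one bond, that meets every open path from $e^-$ to $s$. The rungs of a ladder are examples.

\begin{lemma}
The probability of $n$ site-disjoint arches is at most $L^Ce^{-cn}$.
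\end{lemma}

{\it Proof.} An annulus with an arch in its hole and the marked sites outside has six arms. Indeed, by 2-connectivity two disjoint paths lead from $e^-$ to the arch and two lead from $s$, and the two pairs are not connected in the annulus.

To each of the $n$ arches assign a cell that meets it. Its side is the largest power of 2 not exceeding a quarter of the diameter of the arch, or 1 if there is none. Let $\mathcal S$ be the tree of these cells and their ancestors up to the root. For each $B\in\mathcal S$, the box $\Lambda(z_B,9\ell_B)$ contains an arch.

Go through the cells of $\mathcal S$ that have a descendant in $\mathcal S$ that is $M$ times smaller, in order of increasing size. Keep $B$ if $z_B$ is at least $100\ell_B$ from the marked sites and from all corners kept so far. With the marked sites, this gives a pattern $\mathcal B$ for which $E(\mathcal B)$ holds. By Lemma 2(i), $|\mathcal S|\le CM^2(\|\mathcal B\|+\log L)$.

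In each kept cell $B$, one of $M^2$ subcells has six arms from radius $9\ell_B/M$ to radius $\ell_B$. This has probability at most $CM^{-1/2}$. For a fixed pattern these events depend on disjoint boxes $\Lambda(z_B,2\ell_B)$, which miss all empty annuli. For $M$ large enough, Lemma 2 therefore gives
\[
\Pr[\|\mathcal B\|\ge k]\le L^C\sum_{m+H\ge k}(CM^{-1/2})^m2^{-H/4}\le L^{C'}e^{-ck}.
\]
Hence $\Pr[|\mathcal S|>k]\le L^Ce^{-ck}$ as well.

There are at most $C^k$ trees with at most $k$ cells. An arch assigned to $B$ joins $B$ to the outside of $3B$, or contains the open site $B$ if $\ell_B=1$. By BK, the probability of $n$ disjoint arches with $|\mathcal S|\le k$ is at most $C^k\binom{n+k}{k}(1-c)^n$. Take $k$ to be a small multiple of $n$. $\square$

\medskip
A {\it split} is a partition of the sites of $G$ into connected sets $S\ni s$ and $T\ni t$, with $e$ joining $S$ to $T$, together with a set $X$ of sites. The set $X$ must contain the marked sites and an end of every $S$--$T$ bond. Choose a split with $|X|$ minimal, by a fixed rule.

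For unmarked $x\in X$, let $\ell_x$ be the largest power of 2 not exceeding $1/100$ of the distance from $x$ to the rest of $X$, or 1 if there is none. For marked $x$ put $\ell_x=1$. The cells $B_x\ni x$ of side $\ell_x$ form a pattern $\mathcal B_X$.

\begin{lemma}
A split exists, and $\Pr[\|\mathcal B_X\|\ge n]\le L^Ce^{-cn}$.
\end{lemma}

{\it Proof.} We first show that $|X|\le10n+10$ if there are at most $n$ disjoint arches. If $e$ touches $s$, take $S=\{s\}$. Otherwise, work in the planar dual $G^*$, which has no cut vertex. Let $\Gamma$ be the dual cycle around $s$ and $e^*$ the dual of $e$. We look for two disjoint dual paths from the ends of $e^*$ to $\Gamma$. With $e^*$ and either arc of $\Gamma$ they form a simple cycle. One of these two cycles separates $s$ from $t$, since their symmetric difference $\Gamma$ does. Its two sides are connected and will be $S$ and $T$.

We use augmenting paths, as in \cite{Suurballe}. Let $\pi$ be a shortest dual path from the ends of $e^*$ to $\Gamma$, and let $W_0$ consist of the two ends of $e^*$. Given $W_l$, let $\psi_l$ be the last face of $\pi$ in $W_l$, and put $U_l=W_l\setminus\{\psi_l\}$. To get $W_{l+1}$, add the neighbors of $U_l$, and then every face that precedes one of them on $\pi$. This is the breadth-first search for an augmenting path with unit vertex capacities, in which backward steps are free. By Menger's theorem there is a first $l=l_*$ for which $U_l$ meets $\Gamma$. Augmenting gives two disjoint paths of total length at most $|\pi|+l_*$. Since $W_l$ is within distance $l$ of $W_0$, we have $|\pi|\le l_*$.

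For $l<l_*$, the dual bonds from $U_l$ to the outside of $W_l$ separate $W_0\setminus\{\psi_l\}$ from $\Gamma\setminus\{\psi_l\}$ in the connected graph $G^*-\psi_l$. Both sets are connected without these bonds. By duality, a minimal separating subset is a cycle of $G$, or a path with both ends on the face $\psi_l$. Closing the path through that face gives a Jordan curve, with a face at $e^-$ on one side and a face at $s$ on the other. So each $l<l_*$ supplies an arch.

The faces around a site form a cycle of length at most 6. If $U_l$ contains one of them and misses at least two, then $U_{l+1}$ contains at least one more. So five steps after a site appears in an arch, all its faces are in $W$, and it never appears again. The arches for $l=0,5,10,\dots$ are thus disjoint. This gives $l_*\le5n$ and the bound on $|X|$.

Now take an annulus that avoids $X$, has at least two sites of $X$ in its hole, and has the marked sites outside. By minimality those two sites are ends of $S$--$T$ bonds, so both $S$ and $T$ cross the annulus. They are not connected inside it. Suppose that one site $v$ met all crossings by $S$. Move to $T$ the components of $S-v$ that do not reach beyond the annulus. Each is adjacent to $T$ by 2-connectivity, so both sets stay connected. The sites of $X$ in the hole can now be replaced by $v$ alone, which contradicts minimality. So $S$ has two disjoint crossings, and likewise $T$, and the annulus has six arms.

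Every empty annulus of $\mathcal B_X$ is of this kind, so $E(\mathcal B_X)$ holds. By Lemma 3, $m>\varepsilon n$ has probability at most $L^Ce^{-c\varepsilon n}$. By Lemma 2, the event that $m\le\varepsilon n$ and $H\ge n/2$ has probability at most $L^CC^{\varepsilon n}2^{-n/8}$. Take $\varepsilon$ small. $\square$

\medskip
We now turn the split into a formula for the current. It uses the links-and-blobs picture \cite{Blobs} in the following form.

Let $K\ne K'$ be closed clusters of a box, both touching its boundary. A {\it contact} is an open site of the box adjacent to both. An open path across the box separates $K$ from $K'$ and passes through all contacts, which orders them. Any two contacts lie on a closed curve that otherwise runs in $K$ and $K'$, so they are the only terminals of the region between them.

Between consecutive contacts, the two extreme self-avoiding open paths run along $K$ and $K'$ and are determined by these clusters. They share no intermediate site, since it would be a contact. They therefore form a single bond or a circuit $\sigma$. This bond, or $\sigma$ with its interior, is a {\it blob}; anything else in the region is a dead end. The blobs in series form the {\it chain} of $(K,K')$. We use three properties.

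(1) Given $K$ and $K'$, the sites inside the circuits are unconditioned. The blob resistances are therefore independent.

(2) A blob formed in a smaller box by parts of $K$ and $K'$ is also a blob of $(K,K')$. The same curve encloses it, and no site separates its terminals.

(3) An annulus in the box with a contact in its hole has four arms. If the annulus itself contains no contact, it has six. Indeed, crossings by $K$ and $K'$ divide it into two sectors. In each sector, the number of disjoint open crossings equals the least number of open sites on a path between the two closed crossings.

Write $\hat B=\Lambda(z_B,10\ell_B)$. If $\ell_x>1$, then $x$ is the only site of $X$ in $\hat B_x$, and these boxes are disjoint. An open path through $x$ crosses $\hat B_x$, with one half in $S$ and the other in $T$. The halves are connected in the box only through $x$. By duality, $x$ is a contact of two clusters $K,K'$, one on each side of the path.

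Call $x$ {\it regular} if $\ell_x>1$ and $A(x;1,5\ell_x)$ does not have six arms. Its chain then has at least one blob, by (3). Also, only two open clusters of $\hat B_x-x$ join $x$ to the boundary, and every bond of $G$ at $x$ leads into one of them. The net current from $S$ to $T$ at $x$ is therefore the current through the chain.

Our {\it links} are the chains of the regular sites, and the single $S$--$T$ bonds other than $e$ at the other sites of $X$. Each link $j$ is assigned to one such site $x$, and we put $\rho_j=\rho(\ell_x)$. Let $r_j$ be its resistance and $J_j$ its current from $S$ to $T$.

Since $S$ and $T$ are connected, a unit flow from $s$ to $t$ can have any prescribed vector $J$. It then carries $1-\sum_jJ_j$ through $e$. The least power for given $J$ has the form $J\cdot({\sf R}+{\sf G})J-2{\sf u}\cdot J+{\rm const}$. Here ${\sf R}={\rm diag}(r_j)$, while ${\sf G}\ge0$ and $\sf u$ depend only on the network outside the links. The true current has $J=({\sf R}+{\sf G})^{-1}{\sf u}$, so
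\begin{equation}\label{ratio}
|i_e|=\frac{|\mathcal N|}{\mathcal D},\qquad
\mathcal N=\frac{\det({\sf R}+{\sf G}-{\sf u}{\bf 1}^{\rm T})}{\prod_j\rho_j},\qquad
\mathcal D=\frac{\det({\sf R}+{\sf G})}{\prod_j\rho_j}.
\end{equation}

\begin{lemma}
For small $\beta>0$ and every pattern $\mathcal B$, $\langle\mathcal D^\beta\,;\,\mathcal B_X=\mathcal B\rangle\le L^Ce^{C\|\mathcal B\|}$.
\end{lemma}

{\it Proof.} Let $G_0$ be $G$ without its $S$--$T$ bonds other than $e$. This graph is connected. Represent each link by one $S$--$T$ bond at its site. We process the pattern cells and their ancestors from small to large. The bonds {\it pending} at $B$ are its own representatives, if $B\in\mathcal B$, and otherwise those left over by its children.

As long as $5B$ contains a cycle of $G_0$-bonds and pending bonds that uses a pending bond, assign the cycle to one such bond and remove that bond from the pending list. Let $\nu_B$ and $\mu_B$ be the numbers pending before and after this step. Nothing is left at the root.

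Send a unit current around each assigned cycle, and replace each $G_0$-segment by the unit flow of least power in $G_0$ with the same ends. In the order of removal, the vectors $J$ of these circulations form a triangular matrix with diagonal entries $\pm1$. Since $J\cdot({\sf R}+{\sf G})J$ is the least power of a circulation with given $J$, Hadamard's inequality bounds $\det({\sf R}+{\sf G})$ by the product of their powers.

To estimate these powers, put $g(y)=\min_{B\in\mathcal B}(\ell_B+|y-z_B|)$. A {\it tile} is a maximal cell $\tau$ of the root with $\ell_\tau=1$ or $\ell_\tau\le g(z_\tau)/100$. The function $g$ is 1-Lipschitz, so $g(z_\tau)\le201\ell_\tau$. By Lemma 2(i) there are at most $C(\|\mathcal B\|+\log L)$ tiles. Nearby tiles have comparable sides, so each $7\tau$ meets boundedly many others. Since $g(x)\le2\ell_x$ on $X$, boundedly many sites of $X$ lie within $30\ell_\tau$ of $\tau$. Write $\tau\sim B$ if $\tau$ meets $5B$; then $\ell_\tau\le\ell_B$. Define
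\[
Y_\tau=\frac1{\rho(\ell_\tau)}\Big[1+\sum_{j\ge0}\max\{w(B'):B'\subset\tau,\ \ell_{B'}=2^{-j}\ell_\tau\}\Big].
\]
By Lemma 1 and (\ref{rho}), the $j$th maximum exceeds $x2^{-j/2}\rho(\ell_\tau)$ with probability at most $C4^j\exp[-c(x2^{j/6})^\gamma]$. Thus $\langle\exp(cY_\tau^\gamma)\rangle\le C$.

Divide the segments of a cycle into pieces as follows. From a site $y\in\tau$, take the piece whose diameter is the largest power of 2 not exceeding $\ell_\tau$ or ${\rm dist}(y,X)/10$. If there is no such power, take a single bond. Segments end within distance 1 of $X$, so every piece is completed. Each tile uses $O(1)$ cells of each size and $O(1)$ single bonds. By the triangle inequality for resistances and Cauchy--Schwarz, a circulation assigned at $B$ has power at most
\[
C\nu_B\,\rho(\ell_B)\Sigma_B,\qquad\Sigma_B=\sum_{\tau\sim B}(\ell_\tau/\ell_B)^{2/3}Y_\tau .
\]
The ratio $\rho(\ell_B)/\rho_j$ grows by at most a constant factor for each level at which link $j$ is pending. Therefore
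\begin{equation}\label{logD}
\log\mathcal D\le\sum_B\nu_B(C+\log\nu_B+\log^+\Sigma_B)\le C\sum_B(\nu_B^{3/2}+\Sigma_B^\gamma).
\end{equation}

The bonds left over at $B$ form a forest on the components of $G_0\cap5B$. Each component they touch reaches the boundary of $5B$, because $G_0$ is connected. So $5B$ contains at least $\mu_B$ disjoint paths of diameter $\ell_B$. Dividing them into pieces at the scale of the tiles gives $\mu_B\le2\sum_{\tau\sim B}(\ell_\tau/\ell_B)a(\tau)$. As $\sum_{\tau\sim B}(\ell_\tau/\ell_B)^2\le49$, H\"older's inequality yields
\[
\mu_B^{3/2}\le C\sum_{\tau\sim B}(\ell_\tau/\ell_B)^{1/2}a(\tau)^{3/2}.
\]
Also $\Sigma_B^\gamma\le\sum_{\tau\sim B}(\ell_\tau/\ell_B)^{2\gamma/3}Y_\tau^\gamma$. A given tile has $\tau\sim B$ for $O(1)$ cells $B$ of each size. Finally, $\nu_B\le6$ for a pattern cell, and otherwise $\nu_B$ is the sum of $\mu$ over the children of $B$. So (\ref{logD}) is at most $C(m+1)+C\sum_\tau[a(\tau)^{3/2}+Y_\tau^\gamma]$, and (\ref{holder}) completes the proof. $\square$

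\medskip
For the numerator we must show that the resistance of a long chain does not concentrate near any value. The fluctuations we use come from the geometry of its blobs.

Call a blob {\it $\kappa$-good at scale $\ell$} if, given its circuit and terminals, its resistance falls with probability at least $\kappa$ in each of two subintervals of $[0,\rho(\ell)/\kappa]$ that are at least $\kappa\rho(\ell)$ apart. Call a cell $B$ {\it good} if every chain of $\hat B$ with a contact in $B$ has a $\kappa$-good blob at scale $\ell_B$.

\begin{lemma}
For each $\varepsilon>0$ there is $\kappa>0$ such that every large enough cell is good with probability at least $1-\varepsilon$.
\end{lemma}

{\it Proof.} Write $\ell=\ell_B$ and $\rho=\rho(\ell)$. We choose small dyadic numbers $\theta_0,\dots,\theta_4,\delta$ in this order. ``Typically'' means outside an event whose probability the current choice makes as small as we wish, for all large $\ell$. By (b), typically no annulus centered in $\hat B$ has six arms from $\theta'\ell$ to $\theta\ell$, if $\theta'$ is small given $\theta$. By Lemma 1 and (\ref{rho}), for small $\theta$ typically
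\begin{equation}\label{small}
w(B')\le\theta^{1/2}\rho\quad\hbox{and}\quad a(B')\le\theta^{-1/2}
\end{equation}
for all cells $B'$ of side $\theta\ell$ that meet $\hat B$. If $7B'$ does not contain both terminals of a blob, $w(B')$ also bounds resistances computed within that blob.

Take a contact $x\in B$, and consider the corresponding chain in $\Lambda(z_B,5\ell)$. By (3) it typically has a contact farther than $\theta_0\ell$ from $x$. By the four-arm bound, the mean number of cells of side $\theta_1\ell$ in $3B$ that contain a contact is at most $C\theta_1^{-4/5}\ll\theta_0/\theta_1$. So typically every such chain has a blob whose terminals $u,v$ are at least $\theta_1\ell$ apart. By (2) it is a blob of the chain in $\hat B$. By (c), its resistance $r$ is typically at least $k\rho$, for a small constant $k$.

Let $\sigma_u$ be the arc of its circuit $\sigma$ formed by one $\theta_2\ell$-piece on each side of $u$, and define $\sigma_v$ likewise. By (\ref{small}), the sites of these arcs are typically within resistance $k\rho/20$ of their terminal. The two remaining arcs are typically at least $\theta_3\ell$ apart. Otherwise there would be four open arms along $\sigma$, and closed arms in $K$ and $K'$, from radius $2\theta_3\ell$ to radius $\theta_2\ell/3$.

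Now condition on all closed clusters that touch the boundary of $\hat B$. Let $F^+$ be the event that no closed path inside $\sigma$ has diameter $\theta_3\ell/2$ or more. Let $F^-$ be the event that no open path strictly inside $\sigma$ has diameter $\delta\ell$ or more. By (a), their probabilities are at least $c(\theta_3)$ and $c(\delta)$. Harris's inequality lets us couple configurations $\omega^-\le\omega\le\omega^+$, where $\omega^\pm$ is further conditioned on $F^\pm$. We use the same bond resistances in all three, so the blob has $r^-\ge r\ge r^+$.

By Markov's inequality, for typical boundary clusters a typical event still has conditional probability close to 1. This also holds under $F^+$ or $F^-$, for choices made after that event is fixed. We show that typically $r^--r^+\ge c\rho$. This is clear if $r^+\le k\rho/2$, so assume the opposite.

Let $V$ be the potential of a unit current through the blob in $\omega^+$. The difference of $V$ between two sites is at most the resistance between them. By duality, $F^+$ provides an open path inside $\sigma$ from $\sigma_u$ to $\sigma_v$. Remove a $\theta_4\ell$-piece from each end of it. By (\ref{small}), each of these typically carries a drop of at most $k\rho/20$. Divide the rest into $\delta\ell$-pieces.

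Suppose a piece starts in a cell within $10\delta\ell$ of $\sigma$. That cell has five arms from $20\delta\ell$ to $\theta_4\ell/3$: two along the path, two along $\sigma$, and one in $K$ or $K'$. The mean number of cells with such arms is at most $C(\theta_4)\delta^{-1/10}$, so typically there are at most $\delta^{-1/4}$. By (\ref{small}), their pieces carry a total drop of at most $\delta^{1/4}\rho\le k\rho/20$.

The other pieces, at most $\delta^{-3}$ in number, carry a total drop of at least $k\rho/4$. One of them has a drop of at least $\delta^3k\rho/4$ across a local resistance of at most $\rho$. So a power $W\ge(\delta^3k/4)^2\rho$ is dissipated at distance more than $2\delta\ell$ from $\sigma$. In $\omega^-$ that region is not connected to $\sigma$. Using $V$ as a trial potential in $\omega^-$ gives $(r^+)^2/r^-\le r^+-W$, and hence $r^-\ge r^++W$.

By Lemma 1, applied to cells of side $\theta_2\ell$, also $r^-\le C\rho$ typically for large $C$. Divide $[0,C\rho]$ into short intervals. Two separated intervals receive $r^-$ and $r^+$ with probability bounded below. Since $F^\pm$ have probabilities bounded below, the blob is $\kappa$-good for a small $\kappa$. The exceptional events we excluded are the same for all chains. $\square$

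\medskip
For a chain of $\hat B$ with resistance $r$, put
\[
\Theta=\sup_y\big\langle\,|(r-y)/\rho(\ell_B)|^{-\beta}\,\big|\,K,K'\big\rangle .
\]
For equal resistors we take only $y=0$, here and below.

\begin{lemma}
For small $\beta>0$ we have $\langle\sum\Theta\rangle\le C$, where the sum is over the chains of $\hat B$ that have a contact in $B$ and at least one blob.
\end{lemma}

{\it Proof.} By RSW and BK, the number of such chains has bounded moments. Put $\rho=\rho(\ell_B)$ and
\[
\Phi(\eta)=\Big\langle\sum\sup_y\Pr\big[\,|r-y|\le\eta\rho\,\big|\,K,K'\big]\Big\rangle .
\]
By summing over dyadic $\eta$, it suffices to prove $\Phi(\eta)\le C\eta^c$.

Let $\ell_j=\ell_B/M^j$, and take $n$ such that Lemma 6 applies to cells of side $\ell_n$. Let $z$ be the corner of such a cell in $B$. For $1\le j\le n$, say that $A(z;20\ell_j,\ell_{j-1})$ {\it fails} if it has six arms or meets a cell of side $\ell_j$ that is not good. These events depend on the disjoint annuli $A(z;8\ell_j,2\ell_{j-1})$. Each has probability at most $CM^{-5/2}+CM^2\varepsilon\le M^{-2.4}$, if $M$ is large and then $\varepsilon$ is small. The probability that $0.9n$ or more annuli fail for some $z$ is at most $M^{2n}2^nM^{-2.16n}\le2^{-n}$.

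Outside this event, take $z$ from the cell containing a contact of the chain. By (3) and (2), the chain has distinct $\kappa$-good blobs at $n/10$ or more of the scales $\ell_j$.

The resistance of a good blob can be sampled so that, with probability $2\kappa$, a fair coin chooses between two values. These values differ by an amount between $\kappa\rho(\ell_j)$ and $\rho(\ell_j)/\kappa$. Except with conditional probability $Ce^{-cn}$, at least $cn$ coins are tossed. By (\ref{rho}) we can keep a fixed fraction of them so that successive differences decrease by a factor of at least 3. Their $2^{c'n}$ outcomes give values of $r$ at least $cM^{-2n}\rho$ apart. Hence $\Phi(cM^{-2n})\le Ce^{-cn}$. As $n$ can be as large as $\log_M\ell_B-C$, and $\Phi$ is monotone, this proves the claim for $\eta\ge\rho^{-2}$.

For $\eta<\rho^{-2}$, consider the at most six bonds of the chain at its first contact. Raising all their resistances at unit rate raises $r$ at a rate equal to the sum of their squared currents, which is at least $1/6$. Their joint density is bounded and has bounded support, so $\Phi(\eta)\le C\eta\rho\le C\eta^{1/2}$. For equal resistors the same bound follows from $r\ge1/6$. $\square$

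\medskip
Finally we prove the theorem. Fix a possible value $\mathcal B$ of $\mathcal B_X$. The links depend on the whole configuration, so we sum over all possible lists of oriented links. For each $B\in\mathcal B$, a list specifies either a chain as in Lemma 7, or a site $x\in B$ and some of its bonds. In the second case, if $\ell_B>1$, we require six arms in $A(x;1,5\ell_B)$.

Keep only the lists of distinct links for which $J$ can be prescribed freely and every unit flow carries $1-\sum_jJ_j$ through $e$. This condition, like $\sf G$ and $\sf u$, depends neither on the sites inside the listed blobs nor on the resistances of the listed links. Conditionally on everything else, the $r_j$ are independent.

The determinant in $\mathcal N$ has the form $(r_j-y)\Delta$, where $j$ is the last link and $\Delta$ is the principal minor without it. Neither $y$ nor $\Delta$ depends on $r_j$. We can therefore average over one variable at a time, as in the fractional moment method for localization \cite{AM}. In $\langle|\mathcal N|^{-\beta}\rangle$, a chain contributes at most $\Theta$ and a single bond at most $C\rho(\ell_B)^\beta\le C\ell_B^{2\beta}$.

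We now drop the condition on the list. The remaining sum factorizes over the cells, because the boxes $\hat B$ with $\ell_B>1$ are disjoint. The mean number of six-arm sites in $B$ is at most $C\ell_B^{-1/2}$. By Lemma 7, each cell thus contributes at most $C+C\ell_B^{12\beta-1/2}$, which is bounded for small $\beta$. So
\begin{equation}\label{num}
\langle|\mathcal N|^{-\beta}\,;\,\mathcal B_X=\mathcal B\rangle\le C^{m+1}.
\end{equation}

By (\ref{ratio}), (\ref{num}), Lemma 5 and Cauchy--Schwarz, $\langle|i_e|^{-\beta/2};\mathcal B_X=\mathcal B\rangle\le L^Ce^{C\|\mathcal B\|}$. We sum over the patterns with $\|\mathcal B\|<n$ using Lemma 2(ii), and use Lemma 4 for the others:
\[
\Pr[\,|i_e|\le i\,]\le L^C\big(e^{Cn}\,i^{\beta/2}+e^{-cn}\big).
\]
Taking $n$ to be a small multiple of $\log(1/i)$ and summing over $(s,t,e)$ proves (\ref{main}).

For part (ii), replace each chain by one resistor. The Kirchhoff polynomial is the sum over spanning trees of the product of the resistances outside the tree. As a function of the $r_j$, it is a constant multiple of $\det({\sf R}+{\sf G})$. The random tree therefore avoids all links with probability $\prod_jr_j/\det({\sf R}+{\sf G})$, and its path from $s$ to $t$ then uses $e$. Thus $p_e^++p_e^-\ge\prod_j(r_j/\rho_j)/\mathcal D$. The proof of (\ref{num}) applies to this numerator with $y=0$ throughout, and the rest is unchanged. $\square$

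\medskip
The low-current spectrum of this network is thus not flat: $f(\alpha,L)$ falls below $d_B$, and then below zero, at values of $\alpha$ that do not grow with $L$. Since ladders give $q_c>-\infty$, the slope $b_\infty$ is positive and finite. Reference \cite{BBHS} also argues that an infinite backbone must contain bonds with arbitrarily small currents. This is compatible with (\ref{main}), whose right side diverges as $L\to\infty$ at fixed $i$.

Our proof gives no useful numerical value of $b$. Heuristically we expect it to be small, because deep fjords of the cluster perimeter are only mildly improbable \cite{Duplantier} and act as ladders. This would make $b_\infty$ hard to distinguish from zero numerically.

We have not treated parallel bars, or the bond-diluted lattice simulated in \cite{BBHS}. For exactly equal resistors, part (ii) bounds the current itself when $P$, $Q$ and $e$ border a common face, since one of $p_e^\pm$ then vanishes. For the other bonds it leaves only one way to have $b_\infty=0$, namely an anomalously frequent near-cancellation between $p_e^+$ and $p_e^-$. Part (i) excludes this for every bounded density of resistances, with a $b$ that may depend on the density. For equal resistors it remains open.

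\end{document}
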